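# Interaction range and the limits of universality in Rashba Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy per particle of a dilute planar Bose gas with a dispersion minimum on a circle of radius $k_0$ has been predicted to scale as $n^{4/3}$ for every repulsion. We determine which repulsions are compatible with this law, and what replaces it otherwise. For a nonincreasing potential $V$, let $w_*$ solve $\int_{|x|>w}V=nw^2$. We prove that the ground-state energy per particle is $(nw_*)^2$, up to absolute constants, when $w_*$ lies between fixed multiples of $(nk_0)^{-1/3}$ and $n^{-1/2}$. We show that (a) the energy is $O(n^{4/3})$ if and only if $V=O(r^{-3})$, and a tail $r^{-\alpha}$ with $2<\alpha\le3$ gives exactly the order $n^{2-2/\alpha}$; (b) as $k_0\to\infty$ the energy converges to that of a model with no sign problem; and (c) for $2<\alpha<3$ the momenta of nearby particles lie along a common axis.

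---

When the kinetic energy is minimized on a circle in momentum space, bosons have no preferred state in which to condense, and the repulsion selects the ground state. Such "moat" dispersions arise from Rashba spin-orbit coupling, in driven lattices, and for excitons in inverted bands. A wave packet on the moat is cheap to confine in the direction transverse to its momentum, so particles can avoid one another by becoming long and thin. The equation of state depends on how well they can do this.

Gopalakrishnan, Lamacraft and Goldbart [1] argued from the renormalization of two-body amplitudes that the dilute gas occupies two opposite momenta. They obtained an energy per particle of order $e_0=n^{4/3}k_0^{-2/3}$, independent of the repulsion. Berg, Rudner and Kivelson [2] found the same scaling for a crystal of elongated orbitals. For tails $r^{-\alpha}$ with $2<\alpha<3$, their trial states gave the larger energy $n^{2-2/\alpha}$. Later work proposed composite-fermion states for contact repulsion, with energies $n^{3/2}$ [3] and $n^2\ln^2n$ [4], and studied dipolar interactions [5–7]. These results are variational, mean-field or renormalization-group estimates. None gives a lower bound, so none excludes a correlated state of much lower energy. In particular, Ref. [2] does not by itself contradict Ref. [1].

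Here we prove a lower bound for all states and all monotone repulsions. It matches the crystal of Ref. [2] whenever the range of the interaction, rather than diffraction, sets the width of the orbitals. A phase-space transform first reduces the gas to "needles," particles that each move on one straight line. A packing argument then shows that no arrangement of needles, however they are oriented or correlated, does parametrically better than the crystal. The use of coherent states follows Ref. [8]. Trading kinetic energy for a longer-ranged repulsion goes back to Dyson [9] (see also Ref. [10]), and the counting of tubes is in the spirit of Ref. [11].

***Model.*** In units $\hbar=2M=1$, consider

$$H=\sum_{i=1}^N h(k_i)+\sum_{i<j}V(|x_i-x_j|),\qquad x_i\in\mathbb R^2,\quad k_i=-i\nabla_i. \tag{1}$$

Here $h$ is either the scalar dispersion $(|k|-k_0)^2$ of Ref. [1] or the spin-$\frac12$ Rashba operator $(\sigma\cdot k+k_0)^2$. In both cases $h\ge(|k|-k_0)^2$. The potential takes values in $[0,\infty]$, is nonincreasing, and is not almost everywhere zero. We assume that its tail

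$$\tau(w)=\int_{|x|>w}V(|x|)\,d^2x$$

is finite for large $w$. Hard cores are allowed.

Let $E(N,L)$ be the lowest energy of wave functions that vanish outside a square of side $L$. Let $e$ be any limit point of $E/N$ as $L\to\infty$ with $N/L^2\to n$. All our statements hold for fermions as well as bosons. Two lengths enter:

$$r_0=(nk_0)^{-1/3},\qquad w_*=\inf\{w>0:\ \tau(w)\le nw^2\}.$$

The prediction of Ref. [1] is $e_0=(nr_0)^2$. We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants. The constants $c,C$ may change from line to line.

**Theorem 1.** There are absolute constants $A\ge1$ and $c,C>0$ such that, for $n\le k_0^2$,

$$e\ge c\min\{n^2w^2,\ n\tau(w)\}\qquad\text{for all } w\ge Ar_0, \tag{2}$$

$$e\le C\,[\,n^2w^2+n\tau(w)\,]\qquad\text{for } r_0\le w\le(8n)^{-1/2}. \tag{3}$$

Consequently,

$$c\,(nw_*)^2\le e\le C\,(nw_*)^2\qquad\text{if } Ar_0<w_*<(8n)^{-1/2}, \tag{4}$$

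and $e\le Ce_0$ if $w_*\le Ar_0<(8n)^{-1/2}$.

For a normalized state $\Psi$, we denote the kinetic energy by $K$, the interaction energy by $W$, and the mean number of pairs closer than $r$ by $P(r)$.

***Reduction to needles.*** A *needle state* consists of unit vectors $\nu_1,\dots,\nu_N$ and a normalized real function $\Phi(x_1,\dots,x_N)$, with no symmetry imposed. Its kinetic energy is

$$K_{\rm nd}=\sum_i\int|\nu_i\cdot\nabla_i\Phi|^2 .$$

Its mean number of pairs closer than $r$ is denoted $P_{\rm nd}(r)$.

Let $G$ be a fixed smooth real bump, dilated to have support in the disc of radius $s$ and normalized by $\int G^2=1$. Define

$$\tilde\Psi(x,p)=\int\Psi(y)\prod_i G(y_i-x_i)\,e^{-ip_i\cdot(y_i-x_i)}\,\frac{d^2y_i}{2\pi},\qquad \Phi=|\tilde\Psi|, \tag{5}$$

where the modulus includes spin. Then $\Phi^2$ is a probability density on phase space, the Husimi distribution. At fixed $p$ it defines a needle state with $\nu_i=p_i/|p_i|$. We average needle quantities over $p$.

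The $x$-marginal of $\Phi^2$ is $|\Psi|^2$ convolved with $G^2$ in each variable, so each particle is displaced by at most $s$. With $V_s(r)=V(r+2s)$, this gives

$$P_{\rm nd}(r)\le P(r+2s),\qquad \Big\langle\sum_{i<j}V_s(|x_i-x_j|)\Big\rangle_\Phi\le W. \tag{6}$$

To bound the kinetic energy, let $\xi=p-k$, $\nu=p/|p|$ and $t=\frac12\big|k/|k|-\nu\big|^2$, so that $\nu\cdot k=|k|(1-t)$. Since $\big|k/|k|-\nu\big|\le\min\{2,\,2|\xi|/|k|\}$, we have

$$|k|t\le\min\{2|\xi|,\ 2|\xi|^2/|k|\}.$$

Use the first bound for $|k|<k_0/2$ and the second otherwise. Then

$$|\nu\cdot k-k_0|\le\Big(1+\frac{4|\xi|}{k_0}\Big)\big||k|-k_0\big|+\frac{4|\xi|^2}{k_0}. \tag{7}$$

The Fourier transform of $\tilde\Psi$ in $x$ is $\hat\Psi(k)\prod_i\hat G(p_i-k_i)$. Moreover, $|\nu_i\cdot\nabla_i\Phi|\le|(-i\nu_i\cdot\nabla_i-k_0)\tilde\Psi|$ by the diamagnetic inequality. Equation (7) and Minkowski's inequality therefore give

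$$\sqrt{K_{\rm nd}}\le\Big(1+\frac{C}{k_0s}\Big)\sqrt K+\frac{C\sqrt N}{k_0s^2}. \tag{8}$$

***Packing inequality.*** The central estimate is the following.

**Lemma.** For every needle state in a square of side $L$, every $r>0$ and every $\ell\ge r/2$,

$$N-\frac{2(L+2\ell+r)^2}{r\ell}\ \le\ 8\ell^2K_{\rm nd}+\frac{24\ell}{r}\,P_{\rm nd}(r). \tag{9}$$

*Proof.* On an interval $S$ of length $\ell$, a real function obeys $\phi(a)^2\le2\phi(b)^2+2\ell\int_S\phi'^2$. Integrating over $a\in S$ and over $b$ in a measurable set $J\subset S$ gives

$$\frac{|J|}{\ell}\int_S\phi^2\le2\int_J\phi^2+2\ell|J|\int_S\phi'^2 . \tag{10}$$

Cut the line through $x_i$ with direction $\nu_i$ at the points where $\nu_i\cdot x$ is a multiple of $\ell$. Let $S_i$ be the segment containing $x_i$, and let the tube $\mathcal T_i$ be the set of points at distance less than $r/2$ from $S_i$. Neither changes as $x_i$ moves along $S_i$. Call $i$ *blocked* if $\mathcal T_i$ contains another particle, and let $B$ be the number of blocked particles.

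(i) *Blocking costs energy.* Fix $S_i$ and the positions of all other particles. If $x_j\in\mathcal T_i$ for some $j\neq i$, then $S_i$ contains an interval $J$ of length $r/2$ whose points are all closer than $r$ to $x_j$. Apply (10) to $\Phi$ along $S_i$, integrate over the fixed variables, and sum over $i$. Each close pair is counted at most twice, so

$$\langle B\rangle\le\frac{8\ell}{r}P_{\rm nd}(r)+2\ell^2K_{\rm nd}. \tag{11}$$

(ii) *Segments rarely run through other tubes.* Let $\Omega_j$ be the union of those tubes $\mathcal T_i$, $i\ne j$, that contain no particle except $i$ and possibly $j$. This set does not depend on $x_j$.

If $x_j\in\Omega_j$, then $j$ is the only particle blocking some $i$. Different $j$ give different $i$, so at most $B$ particles satisfy $x_j\in\Omega_j$. Put $f_j=|S_j\cap\Omega_j|/\ell$. Applying (10) along $S_j$ with $J=S_j\cap\Omega_j$ and summing over $j$ gives

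$$\Big\langle\sum_jf_j\Big\rangle\le2\langle B\rangle+2\ell^2K_{\rm nd}. \tag{12}$$

(iii) *The uncovered parts occupy disjoint areas.* For each unblocked $j$, thicken $S_j\setminus\Omega_j$ by less than $r/4$ on either side, perpendicular to $S_j$. The resulting set has area $(1-f_j)r\ell/2$.

If $i\ne j$ is also unblocked, then $\mathcal T_i\subset\Omega_j$. Hence $S_j\setminus\Omega_j$ is at distance at least $r/2$ from $S_i$, and the thickened sets are disjoint. They all lie in a square of side $L+2\ell+r$. In every configuration, therefore,

$$N-B-\sum_jf_j\le\frac{2(L+2\ell+r)^2}{r\ell}.$$

Averaging and using (11) and (12) proves (9). ∎

***Case of finite $k_0$.*** We now prove Theorem 1. Let $r\ge Ar_0$. Since $n\le k_0^2$, we have $k_0r\ge1$.

Suppose first that $nr^2\le32$. Take $s=r/4$ in (5), and apply (9) with radius $r/2$ and $\ell=8/(nr)$. By (6),

$$\frac N2-o(N)\le\frac{512\,K_{\rm nd}}{(nr)^2}+\frac{384\,P(r)}{nr^2}.$$

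By (8), $K_{\rm nd}\le CK+CN/(k_0^2r^4)$. The second term contributes at most $CN(r_0/r)^6\le CNA^{-6}$ to the right side. For a large enough absolute constant $A$ it can be absorbed on the left, and we obtain

$$\frac{K}{(nr)^2}+\frac{P(r)}{nr^2}\ge cN. \tag{13}$$

Suppose next that $nr^2>32$. Cover the box with squares of side $r/2$. Their mean occupation tends to $nr^2/4>8$, and convexity gives $P(r)\ge Nnr^2/10$ for large $L$. Thus (13) holds for every state and every $r\ge Ar_0$, once $L$ is large, uniformly for bounded $r$. It says that reducing the number of close pairs far below its Poisson value costs kinetic energy of order $(nr)^2$ per particle.

To pass to a general potential, truncate $V$ at a finite height $V_{\max}$ and write

$$\min\{V(\rho),V_{\max}\}=\int\mathbf 1(\rho<r)\,m(dr)\quad\text{a.e.},$$

where $m$ is a positive measure. Then $W\ge\int P(r)\,m(dr)$. For $w\ge Ar_0$, let $Z=\int_{[w,R]}r^2\,m(dr)$. Averaging (13) over $r\in[w,R]$ with the weight $r^2m(dr)/Z$ gives

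$$\frac{K}{(nw)^2}+\frac{W}{nZ}\ge cN .$$

Hence $e\ge c\min\{n^2w^2,nZ\}$. The tail of the truncated potential is $\pi\int_{r>w}(r^2-w^2)\,m(dr)$. Letting $R$ and then $V_{\max}$ tend to infinity proves (2).

For (3) we use the crystal of Ref. [2], with gaps between its cells. Put $\ell=1/(8nw)\ge w$. Let $u$ be a normalized real bump, dilated to an $\ell\times w$ rectangle whose long side points along a unit vector $\nu$. Place $N$ copies of $e^{ik_0\nu\cdot x}u$ on a lattice with periods $2\ell$ and $2w$, which has $2n$ sites per unit area, and (anti)symmetrize.

The supports are at least $w$ apart, so exchange terms vanish. The density is at most $Cn$ everywhere, so $W\le CNn\tau(w)$. For $k=k_0\nu+q$,

$$\big||k|-k_0\big|\le\frac{|k^2-k_0^2|}{k_0}\le2|\nu\cdot q|+\frac{q^2}{k_0}.$$

Therefore $K/N\le C(\ell^{-2}+k_0^{-2}w^{-4})\le Cn^2w^2$, where we used $w\ge r_0$.

In the spin-$\frac12$ case, choose a unit spinor $\chi$ with $\sigma\cdot\nu\,\chi=-\chi$ and use the orbital

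$$\frac{k_0-\sigma\cdot k}{2k_0}\,e^{ik_0\nu\cdot x}\chi u=e^{ik_0\nu\cdot x}\Big(1-\frac{\sigma\cdot q}{2k_0}\Big)\chi u,\qquad q=-i\nabla. \tag{14}$$

It has the same support, norm at least one, and density at most $Cn$. Since $(k_0+\sigma\cdot k)(k_0-\sigma\cdot k)=k_0^2-k^2$, the same kinetic bound applies. This proves (3).

Finally, let $w\uparrow w_*$ in (2) and $w\downarrow w_*$ in (3) to obtain (4). The last claim of the theorem follows from (3) with $w\downarrow Ar_0$. ∎

***Case of $k_0\to\infty$.*** For strong spin-orbit coupling the reduction to needles becomes exact. Let $E_{\rm nd}(N,L)$ be the infimum of $K_{\rm nd}+\langle\sum_{i<j}V\rangle_\Phi$ over all directions and all smooth $\Phi$ compactly supported in the box. Let $e_{\rm nd}=\liminf E_{\rm nd}/N$ in the thermodynamic limit.

**Theorem 2.** If $V$ is bounded and continuous, then at every fixed density $e\to e_{\rm nd}>0$ as $k_0\to\infty$, for both statistics and both choices of $h$.

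The needle Hamiltonian has a positive heat kernel on each set of lines, so it has no sign problem. Note that $e_0\to0$ in the same limit, although $n\ll k_0^2$.

*Proof.* Removing a needle does not raise $E_{\rm nd}$. Adding one in an extended orbital raises it by at most $C(1+N\int V)/L^2$. Hence $e_{\rm nd}$ does not depend on how $N/L^2$ approaches $n$.

We use a standard superstability estimate [12]. Choose $d>0$ with $V(2d)>0$, and divide the plane into squares of side $d$ with occupations $N_a$. For $U\ge0$ put $[U]=\sum_{z\in\mathbb Z^2}\sup_{|x-dz|\le2d}U(x)$. If $0\le s\le d/4$, then $V_s\ge V(2d)$ for any two particles in the same square. Using $2N_aN_b\le N_a^2+N_b^2$, we find

$$\sum_{i<j}U(x_i-x_j)\le[U]\sum_aN_a^2\le[U]\Big(N+\frac{2}{V(2d)}\sum_{i<j}V_s(|x_i-x_j|)\Big). \tag{15}$$

Monotonicity and integrability give $[V]<\infty$. By dominated convergence, $[V-V_s]\to0$ as $s\to0$, and $[V\mathbf 1_{|x|\ge D}]\to0$ as $D\to\infty$.

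For the lower bound, let $s\to0$ with $k_0s^2\to\infty$. Combine (6), (8), and (15) with $U=V-V_s$, and mollify $\Phi$. This gives

$$E_{\rm nd}(N,L+3s)\le(1+\delta)E(N,L)+\delta N,$$

where $\delta\to0$ as $k_0\to\infty$, uniformly in $N$ and $L$. Thus $\liminf e\ge e_{\rm nd}$.

For the upper bound, fix $D>2d$. Choose a large $L_0$ along a sequence realizing $e_{\rm nd}$, and put $N_0=\lceil n(L_0+D)^2\rceil+1$. Take a nearly optimal needle state of $N_0$ particles in this box. By continuity we may assume that its directions are distinct. Set

$$\Psi_0=\Phi\prod_ie^{ik_0\nu_i\cdot x_i},$$

with the factors (14) in the spin-$\frac12$ case.

As $k_0\to\infty$, both $|k_0\nu+q|-k_0$ and $(|k_0\nu+q|^2-k_0^2)/2k_0$ tend to $\nu\cdot q$. The energy of $\Psi_0$ therefore tends to the needle energy. Different permutations of $\Psi_0$ carry different phases oscillating at rate $k_0$, multiplied by envelopes that converge in $L^2$. The same is true after applying $h(k_i)^{1/2}$, taken to be $\sigma_i\cdot k_i+k_0$ for spinors. By the Riemann–Lebesgue lemma, all cross terms in the norm and energy vanish in the limit. So (anti)symmetrization does not change the limiting energy.

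Now repeat this state in boxes separated by corridors of width $D$. The kinetic energies add, because moving a particle between boxes changes the box occupations. By (15), the interaction between boxes is at most $[V\mathbf 1_{|x|\ge D}]\,O(N)$. Tracing out the surplus particles does not raise the energy. Taking $k_0$, then $L_0$, then $D$ to infinity gives $\limsup e\le e_{\rm nd}$. Positivity follows from (2), since $r_0\to0$. ∎

***Implications for the $T=0$ phase structure.*** Theorem 1 locates the boundary of the universal law. For fixed $k_0$ and $V$,

$$e=O(n^{4/3})\ \text{ as } n\to0\quad\Longleftrightarrow\quad V(r)=O(r^{-3})\ \text{ as } r\to\infty. \tag{16}$$

By monotonicity, the right side is equivalent to $\tau(w)=O(1/w)$. If this holds, use (3) with $w=r_0$. Conversely, suppose $e\le be_0$ for all small $n$. Use (2) with $w=\kappa r_0$, where $\kappa\ge A$ and $c\kappa^2>b$. The minimum must then be its second entry, so $\tau(\kappa r_0)\le b/(ck_0r_0)$. As $n\to0$, $r_0$ takes all large values, which proves (16).

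Three examples show what replaces the universal law.

- **Slow tails.** If $V=gr^{-\alpha}$ at large $r$, with $2<\alpha<3$, then $w_*^\alpha=2\pi g/[(\alpha-2)n]$ for small $n$. Hence $e\asymp[g/(\alpha-2)]^{2/\alpha}\,n^{2-2/\alpha}$, with absolute constants. The trial states of Ref. [2] thus have the optimal scaling.

- **Dipolar tails.** If $V\simeq gr^{-3}$ at large $r$, then for small $n$, (2) and (3) give
$$c\min\{gk_0,(gk_0)^{2/3}\}\le e/e_0\le C\max\{1,(gk_0)^{2/3}\}.$$
The exponent $4/3$ is exact for every $g>0$, but the coefficient is not universal. This covers bilayer excitons [7] and gate-screened electrons [2]. The lower energies proposed for contact repulsion [3,4] cannot be attained in these systems.

- **Hard discs.** For diameter $a$ we have $w_*=a$. Hence $e\asymp n^2a^2$ for $A^3/(k_0a^3)<n<1/(8a^2)$. Even at finite range, the law of Ref. [1] requires $n\lesssim1/(k_0a^3)$, which is stronger than $na^2\ll1$ when $k_0a\gg1$.

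Although the energy changes for slow tails, the preference for a single pair of opposite momenta survives locally.

**Theorem 3.** Fix $k_0$ and a potential with $V\asymp r^{-\alpha}$ at large $r$, where $2<\alpha<3$. Put

$$\ell_0=n^{1/\alpha-1},\qquad R_*=\ell_0^{(6-\alpha)/4},$$

and let $n^{-1/2}\le R=o(R_*)$. In any state of energy $O(Ne)$, sample positions and momenta from (5) with $s=\ell_0^{1/2}$. As $n\to0$ after $L\to\infty$, one can discard an expected fraction $o(1)$ of the particles so that:

- every remaining particle has $|p_i|=k_0+o(1)$;
- any two remaining particles within distance $R$ have $|\nu_i\times\nu_j|=o(1)$.

Since $nR_*^2=n^{-(\alpha-2)(3-\alpha)/(2\alpha)}\to\infty$, the aligned patches can contain a diverging number of particles.

*Proof.* Constants may now depend on $k_0$, $V$ and the energy bound. We have $e\asymp\ell_0^{-2}$. Equations (6) and (8) give

$$K_{\rm nd}\le CN\ell_0^{-2},\qquad P_{\rm nd}(s)\le W/V(3s)\le CNs^\alpha\ell_0^{-2}.$$

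The particle average of $\langle(|p_i|-k_0)^2\rangle$ is at most $2K/N+Cs^{-2}\to0$. Markov's inequality gives the first claim.

Choose $\epsilon\to0$ so slowly that $\lambda=R/\epsilon^2=o(R_*)$. Cut the lines into segments $S_i$ of length $\lambda$, with a uniformly random offset. If $S_i$ and $S_j$ cross, the square $S_i\times S_j$ contains a square $Q$ of side $s/2$ on which $|x_i-x_j|\le s$.

Join $Q$ to $S_i\times S_j$ by a chain of $O(\ln\ell_0)$ nested squares with successive side ratios at most two. By Poincaré's inequality, the means of a function $\phi$ on successive squares differ by at most $C\|\nabla\phi\|_2$. Hence

$$\int_{S_i\times S_j}\phi^2\le C\lambda^2\Big(s^{-2}\int_Q\phi^2+\ln^2\!\ell_0\int_{S_i\times S_j}|\nabla\phi|^2\Big). \tag{17}$$

For each collection of segments, choose a maximal set of crossing pairs with no particle in common. Apply (17) to each pair, sum, and average. Each particle's kinetic energy is used at most once, so the mean number of chosen pairs is at most

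$$C\lambda^2\big[s^{-2}P_{\rm nd}(s)+K_{\rm nd}\ln^2\!\ell_0\big]\le CN\lambda^2s^{\alpha-2}\ell_0^{-2}=CN(\lambda/R_*)^2=o(N).$$

Discard these particles. By maximality, no two remaining segments cross. Also discard the particles within $\epsilon\lambda$ of an end of their segment, an expected fraction $2\epsilon$.

Suppose two survivors within distance $R$ had $|\nu_i\times\nu_j|\ge\epsilon$. Their lines would meet within $R/\epsilon=\epsilon\lambda$ of both particles, so their segments would cross. This is a contradiction. ∎

***Open cases.*** For tails faster than $r^{-3}$, we obtain $e=O(n^{4/3})$ as $n\to0$, but no matching lower bound. At finite $k_0$, Eq. (4) fixes the order of the energy and not its coefficient. Theorem 3 concerns local alignment, and it does not decide whether there is Bose condensation or how the two opposite momenta are populated. We have not treated nonzero temperature or three dimensions.
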